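\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{recollect}[thm]{Recollection}
\newtheorem{obs}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\join}{\star}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ext}{Ext}

\title{Homotopy Representations and the Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every generalised homotopy representation of a compact Lie group is stably a homotopy representation, as conjectured by Fausk, Lewis and May. For finite groups we also solve the unstable problem up to multiples: four elementary conditions characterise the functions of which some multiple is the dimension function of a finite homotopy representation. This answers a question of Hambleton and Yal\c{c}\i n on the isotropy of homotopy representations in numerical terms. As an application, we list the simple groups of rank two that have one with rank one isotropy.
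\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the unit sphere of an orthogonal representation, every subgroup fixes a sphere. Tom Dieck and Petrie \cite{tDP82} turned this property into a definition and obtained a homotopical version of representation theory. Its free objects are Swan's periodic complexes \cite{Swa60}, which are the homotopical input to the spherical space form problem. The definition comes in two strengths.

\begin{defn}
Let $G$ be a compact Lie group. A \emph{generalised homotopy representation} is a finite dimensional $G$-CW complex $X$ with finitely many orbit types such that $X^H\simeq S^{n(H)-1}$ for every closed subgroup $H$. Here $n(H)=0$ means that $X^H$ is empty. We call $n=\Dim X$ its \emph{dimension function}. It is a \emph{homotopy representation} if moreover $\dim X^H=n(H)-1$ for all $H$.
\end{defn}

The condition on dimensions is one that a closed manifold would satisfy, and this article is about when it can be met. Write $V(G)$ and $V'(G)$ for the Grothendieck groups of $G$-homotopy types of homotopy representations and of generalised ones, under the join. Tom Dieck and Petrie showed that $V(G)\to V'(G)$ is an isomorphism if $G$ is finite or a torus. Fausk, Lewis and May identified $V'(G)$ with the Picard group of genuine $G$-spectra, and conjectured that the map is always an isomorphism \cite[Proposition 4.6, Conjecture 4.5]{FLM01}. The recent survey \cite[\S3]{HY26} lists this as open and gives further references. Our first result proves the conjecture.

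\begin{alphThm}\label{thm:A}
Let $G$ be a compact Lie group and $X$ a generalised homotopy representation. There is a representation $V$ such that $X\join S(V)$ is $G$-homotopy equivalent to a homotopy representation. Consequently $V(G)\to V'(G)$ is an isomorphism.
\end{alphThm}

Thus every invertible $G$-spectrum is the desuspension of a homotopy representation by a linear one. The theorem covers the finitely dominated complexes of \cite{FLM01}, since a mapping telescope replaces such a complex by a finite dimensional one with finitely many orbit types.

Joining with $S(V)$ creates fixed points, so stable results say little about isotropy. The \emph{differences} of dimension functions are well understood \cite{tDP82,Bau88}. The dimension functions themselves are known for $p$-groups by Dotzel and Hamrick \cite{DH81}, and for nilpotent groups by tom Dieck, see \cite[III.5]{tD87}. In both cases they are those of linear spheres. Our second result determines them up to multiples for all finite groups.

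\begin{alphThm}\label{thm:B}
Let $G$ be a finite group and $n$ a function from its subgroups to the nonnegative integers. Some positive multiple of $n$ is the dimension function of a finite homotopy representation if and only if the following hold.
\begin{enumerate}
\item[(D1)] The function $n$ is conjugation invariant, and $n(H)\geq n(K)$ for $H\leq K$.
\item[(D2)] If $H\trianglelefteq K$ with $K/H\cong(\Z/p)^2$, and $H_0,\dots,H_p$ are the subgroups strictly in between, then
\[ n(H)-n(K)=\sum_{i=0}^p\big(n(H_i)-n(K)\big). \]
\item[(D3)] If $n(H)>0$, then among the subgroups $K\geq H$ with $n(K)=n(H)$ there is one, denoted $\overline H$, containing all the others.
\item[(D4)] If $n(H)>0$ and $H\trianglelefteq K$ with $K/H$ of prime power order, then $n(K\overline H)=n(K)$.
\end{enumerate}
\end{alphThm}

By (D1) and (D3) the normaliser of $H$ normalises $\overline H$, so $K\overline H$ is a subgroup. The necessity of (D2) is Borel's formula, that of (D3) is known from \cite{Lai86,HY14}, and (D4) comes from Smith theory. What is new is that the conditions suffice. The closest earlier result is the criterion of Hambleton and Yal\c{c}\i n \cite{HY14}, which starts from a given chain complex over the orbit category. We do not determine the least multiple, and we make no claim about smooth actions.

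\subsection*{Application: Spheres with small isotropy}

The rank of a finite group is the largest rank of an elementary abelian subgroup. The motivating question of \cite[\S2]{HY26} asks which finite groups act on a sphere with isotropy of rank at most $k$. It is posed for manifolds, for finite homotopy representations, and for arbitrary finite complexes. For the third setting see \cite{HY17} and \cite[Theorem 11.7]{HY26}. In the second, the best results we know are those of \cite{HY16}, for $k=1$ and isotropy of prime power order. Theorem \ref{thm:B} immediately reduces the second setting to a finite problem in linear inequalities, for all groups and all $k$.

\begin{cor}\label{cor:criterion}
A finite group has a nonempty finite homotopy representation with isotropy of rank at most $k$ if and only if there is a nonzero function satisfying \textup{(D1)--(D4)} which vanishes on all subgroups of rank greater than $k$.
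\end{cor}

Such functions can often be written down. Recall that a subgroup $\Omega$ of a Sylow subgroup $P\leq G$ is \emph{strongly closed} if $g\Omega g^{-1}\cap P\leq\Omega$ for all $g\in G$.

\begin{cor}\label{cor:closed}
Let $G$ be a finite group of rank $r\geq1$. Suppose that every Sylow subgroup of rank $r$ has a nontrivial central elementary abelian subgroup which is strongly closed. Then $G$ has a nonempty finite homotopy representation with isotropy of rank at most $r-1$. This applies to every group of odd order and rank two.
\end{cor}

\begin{example}
Let $G=\big((\Z/5)^2\rtimes\Z/3\big)\times\big((\Z/11)^2\rtimes\Z/3\big)$, with both actions irreducible. Corollary \ref{cor:closed} gives a finite homotopy representation with rank one isotropy. No linear sphere has this property: an irreducible complex representation is either trivial on $(\Z/5)^2$ or on $(\Z/11)^2$, or it restricts to the regular representation of $(\Z/3)^2$. Nor can the isotropy be of prime power order. Some subgroup of order $5$ fixes a nonempty sphere, and $(\Z/11)^2$ would have to act freely on it.
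\end{example}

\begin{cor}\label{cor:simple}
A finite simple group of rank two has a nonempty finite homotopy representation with isotropy of rank at most one if and only if it is some $\mathrm{PSL}_2(q)$, or one of $\mathrm{PSU}_3(3)$, $\mathrm{PSU}_3(4)$ and $M_{11}$.
\end{cor}

With isotropy of prime power order, the answer is the same list without $M_{11}$ \cite[Theorem C]{HY16}.

\subsection*{Proof strategy and organisation of the article}

Our argument resembles, and takes its emphasis on a gap from, the method that Kirstein and Kremer \cite{KK25} use to construct isovariant structures on semifree Poincar\'e spaces. They describe a free sphere by a trivialisation in the quotient by free objects, destabilise this datum, and then build a free complement cell by cell. A gap between the dimensions of the strata makes both steps possible. Their theorems concern semifree actions of finite groups.

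We treat one Weyl group $WH$ at a time. The counterpart of their fixed set is the singular set of $X^H$, which has already been built. The first step shows that, modulo free objects, this singular set is a sphere of the desired dimension. The second step builds its complement from free cells of controlled dimension. For Theorem \ref{thm:A} the gap is created by a representation which realises all intersections of isotropy groups. For Theorem \ref{thm:B} it comes from passing to a multiple. The induction over orbit types and the use of joins to remove finite obstructions go back to \cite{Swa60,tDP82}.

Section \ref{sec:setup} collects background. The two steps are carried out in Sections \ref{sec:destab} and \ref{sec:complements}, and the theorems are proved at the end of the latter. Section \ref{sec:isotropy} contains the applications.

\subsection*{Notations and conventions}

Subgroups are closed, and $WH=N_G(H)/H$. The dimension of $X^H$ is the maximum of $j+\dim(G/K)^H$ over the cells $G/K\times D^j$ with $(G/K)^H\neq\varnothing$. The cohomology of $X^H$ vanishes above this degree. We write $A_{hW}$ for the Borel construction and $\widetilde C(A)$ for the augmented chain complex. The shift $M(A)=\widetilde C(A)[1]$ turns joins into tensor products. Attaching maps are tacitly made cellular.

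\section{The setup}\label{sec:setup}

\subsection{Stable equivalences}

Let $W$ be a finite group. We work in the bounded derived category of finitely generated $\Z W$-modules. An object is \emph{perfect} if it is equivalent to a bounded complex of finitely generated projectives. The \emph{stable category} is the Verdier quotient by the perfect objects, and its isomorphisms are called \emph{stable equivalences}. We use the same terms over $\Z_p$ and $\F_p$.

\begin{recollect}\label{rec:stable}
The following facts are standard, see \cite[Chapters VI and X]{Bro82}.
\begin{enumerate}
\item An object is perfect if and only if, for each prime $p$, its $p$-completion is perfect over a Sylow $p$-subgroup. A perfect lattice is projective.
\item Every object is stably equivalent to a lattice. Morphism groups in the stable category are finite, and are the products of their counterparts over the rings $\Z_p$. For lattices, the stable morphisms $L\to L'[1]$ form the group $\Ext^1_{\Z W}(L,L')$.
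\item Let $(A,B)$ be a finite $W$-CW pair with $H_*(A^Q,B^Q;\F_p)=0$ for all nontrivial $p$-subgroups $Q$. Then the $p$-completion of $C_*(A,B)$ is perfect.
\end{enumerate}
\end{recollect}

\begin{cons}[Torsion]
If a morphism $\varphi$ has perfect cofibre, let $[\varphi]\in\widetilde K_0(\Z W)$ be the class of that cofibre. This is additive under composition, so it extends to all stable equivalences. We call $[\varphi]$ the \emph{torsion} of $\varphi$. Attaching finitely many free cells induces a stable equivalence with zero torsion.
\end{cons}

\begin{lem}\label{lem:torsion}
Let $\varphi$ be a stable equivalence between objects which are stably equivalent to even shifts of $\Z$. Then $[\varphi^{\otimes r}]=r[\varphi]$. In particular, some tensor power of $\varphi$ has zero torsion.
\end{lem}

\begin{proof}
Projective $\Z W$-modules are rationally free, and the action of a lattice on $\widetilde K_0(\Z W)$ depends only on its character \cite[\S32, \S49]{CR}. So $[F\otimes F']=0$ for perfect $F$ and $F'$. It follows that $[F\otimes M]=[F]$ whenever $M$ is stably equivalent to an even shift of $\Z$. Now write $\varphi^{\otimes r}$ as a composite of $r$ maps, each of which is $\varphi$ in one factor. The last claim holds because $\widetilde K_0(\Z W)$ is finite.
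\end{proof}

\subsection{Dimension functions}

\begin{obs}\label{obs:top}
Let $B\subseteq A$ be complexes of dimension $d$, both homotopy equivalent to $S^d$. The inclusion is injective on $\widetilde H_d(-;\F_p)$ for every $p$, since there are no cells of dimension $d+1$. It is therefore a homology equivalence.
\end{obs}

\begin{lem}\label{lem:necessary}
The dimension function of a homotopy representation $X$ of a finite group satisfies \textup{(D1)--(D4)}.
\end{lem}

\begin{proof}
Condition (D1) is clear, and (D2) is Borel's formula for $K/H$ acting on $X^H$. For (D3), let $K,L\geq H$ with $n(K)=n(L)=n(H)=d+1>0$, and use coefficients in $\F_2$. The group $\widetilde H_d(X^K\cup X^L)$ injects into $\widetilde H_d(X^H)=\F_2$. By Mayer--Vietoris, $X^K\cap X^L=X^{\langle K,L\rangle}$ has nonzero homology in degree $d$, so $n(\langle K,L\rangle)=n(H)$.

For (D4), the pair $(X^H,X^{\overline H})$ is acyclic by Observation \ref{obs:top}. If $K/H$ is a $p$-group, Smith theory shows that the fixed pair $(X^K,X^{K\overline H})$ is $\F_p$-acyclic. So these two spheres have the same dimension.
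\end{proof}

We need the theorem of Dotzel and Hamrick in the following form. Its congruence conditions hold automatically for multiples of $4$, and we complexify the resulting real representation.

\begin{thm}[{\cite{DH81}, see also \cite[III.5]{tD87}}]\label{thm:DH}
Let $P$ be a finite $p$-group and $m$ a nonnegative function on its subgroups which satisfies \textup{(D1)} and \textup{(D2)} and takes values divisible by $8$. Then $m=\Dim S(U)$ for a complex representation $U$ of $P$.
\end{thm}

\section{Destabilisations}\label{sec:destab}

Suppose that a $W$-space $A$ is to become the singular set of a $d$-dimensional sphere. For finite $W$, its chain complex must then be stably equivalent to that of $S^d$. We show that (D1) and (D2) guarantee this after passing to a join power. For a compact Lie group we will be given a sphere of uncontrolled cell dimension, and what we need is a bound on the cohomological dimension of its free part.

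\subsection{Finite groups}

\begin{prop}\label{prop:trivial}
Let $W$ be a finite group, and $m$ a nonnegative function on its subgroups which satisfies \textup{(D1)} and \textup{(D2)} and takes values divisible by $8$. Let $A$ be a finite $W$-CW complex with $A^Q\simeq S^{m(Q)-1}$ for all $Q\neq1$. Then for some $r\geq1$ there is a stable equivalence $M(A^{\join r})\simeq\Z[r\,m(1)]$ with zero torsion.
\end{prop}

\begin{proof}
Put $M=M(A)[-m(1)]$. Fix a prime $p$ dividing $|W|$ and a Sylow $p$-subgroup $P$.

\textit{1. Triviality over $P$.} Choose $U$ with $\Dim S(U)=m|_P$ by Theorem \ref{thm:DH}, and let $Z\subseteq S(U)$ be the union of the non-free orbits. Choose a homotopy equivalence $Z^P\to A^P$. It extends to a $P$-map $g\colon Z\to A$, because the cells of $Z$ with isotropy $Q$ have dimension at most $m(Q)-1$ and $A^Q$ is $(m(Q)-2)$-connected.

We claim that $g^Q$ is an $\F_p$-homology equivalence for all $1\neq Q\leq P$, and argue by downward induction. If $Q\neq P$, choose $Q'$ containing $Q$ as a normal subgroup of index $p$. By induction and Recollection \ref{rec:stable}(3), the map $g^Q$ induces a stable equivalence over $\F_p[Q'/Q]$. On $M(-)\otimes\F_p$ it is an endomorphism of $\F_p[m(Q)]$, that is, a scalar. The scalar is nonzero because $\F_p$ is not perfect over this ring. This proves the claim.

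By Recollection \ref{rec:stable}(3) again, both maps in $S(U)\leftarrow Z\to A$ induce stable equivalences over $\Z_pP$. So $M\otimes\Z_p$ is stably equivalent to $\Z_p$ over $P$.

\textit{2. Finite order over $W$.} The evaluation map $M\otimes M^*\to\Z$ is a stable equivalence over $\Z_pP$, hence over $\Z_pW$. So $M\otimes\Z_p$ is invertible in the stable category. Represent $M^{\otimes j}\otimes\Z_p$ by a lattice $L_j$ without projective summands. Since $[W:P]$ is prime to $p$, the lattice $L_j$ is a summand of the module induced from its restriction to $P$. Up to projectives, this module is $\Z_p[W/P]$ by Step 1. The Krull--Schmidt theorem leaves only finitely many possibilities for $L_j$. Two powers of $M\otimes\Z_p$ therefore agree, and by invertibility some positive power is trivial.

\textit{3. Assembling the primes.} Choose a power which works for all $p$ dividing $|W|$. By Recollection \ref{rec:stable}(1) and (2), the $p$-adic equivalences combine to a stable equivalence between this power of $M$ and $\Z$. A further power has zero torsion by Lemma \ref{lem:torsion}.
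\end{proof}

\subsection{Compact Lie groups}

Let $W$ be a compact Lie group of dimension $w$, and put $\pi=\pi_0W$. If $B$ is a simply connected $W$-space, local systems on $B_{hW}$ are $\Z\pi$-modules. We regard a map $A\to B$ as a pair by means of its mapping cylinder.

\begin{lem}\label{lem:cd}
Let $A\to B$ be a $W$-map with $B$ simply connected. Assume that
\begin{enumerate}
\item the groups $H^j(B_{hW},A_{hW};E)$ vanish for all $\Z\pi$-modules $E$ once $j$ is large;
\item $H^i(B,A;\Lambda)=0$ for all abelian groups $\Lambda$ and all $i>d$.
\end{enumerate}
Then $H^j(B_{hW},A_{hW};E)=0$ for all $E$ and all $j>d-w$.
\end{lem}

\begin{proof}
Let $j$ be maximal such that $H^j(B_{hW},A_{hW};E)\neq0$ for some $E$, and let $\Lambda$ be the abelian group underlying this $E$. The $\Z\pi$-module $H^w(W;\Lambda)\cong\Z\pi\otimes\Lambda$ surjects onto $E$. Cohomology in the top degree $j$ is right exact, so
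\[ H^j\big(B_{hW},A_{hW};H^w(W;\Lambda)\big)\neq0. \]
This is the corner term of the Serre spectral sequence of $(B,A)\to(B_{hW},A_{hW})$, whose fibre is $W$. It survives, so $H^{j+w}(B,A;\Lambda)\neq0$. Hence $j+w\leq d$.
\end{proof}

\section{Constructing complements}\label{sec:complements}

\subsection{Attaching free cells}

The first lemma is the argument of Wall \cite{Wal65}, carried out on Borel constructions.

\begin{lem}\label{lem:wall}
Let $W$ be a compact Lie group and $A\to B$ a $W$-map with $B$ simply connected. Let $k\geq3$, and assume that $H^j(B_{hW},A_{hW};E)=0$ for all $E$ and all $j>k$. Then we can attach cells $W\times D^j$ with $j\leq k$ to $A$ and extend the map to a $W$-map $Y\to B$ which is an underlying weak equivalence.
\end{lem}

\begin{proof}
Attach free cells with $j\leq k-1$ to obtain a $(k-1)$-connected map $Y'\to B$. The pair $(B_{hW},Y'_{hW})$ is $(k-1)$-connected and still has no cohomology above degree $k$. So its chain complex with coefficients in $\Z\pi$ is equivalent to a projective module $R$ in degree $k$. By the Hurewicz theorem,
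\[ R\cong\pi_k(B_{hW},Y'_{hW})\cong\pi_k(B,Y'). \]
Choose a free module $F$ such that $R\oplus F$ is free. Trivially attached free cells with $j=k-1$ replace $R$ by $R\oplus F$. Attaching free cells with $j=k$ along a basis then makes the relative chain complex acyclic. The map of Borel constructions is now a weak equivalence, hence so is $Y\to B$.
\end{proof}

For finite groups we need two variants with finitely many cells.

\begin{lem}\label{lem:finite}
Let $W$ be a finite group, $A$ a finite $W$-CW complex and $d\geq3$.
\begin{enumerate}
\item Suppose that $\dim A\leq d-1$ and that there is a stable equivalence $\widetilde C(A)\simeq\Z[d]$ with zero torsion. Then we can attach finitely many free cells of dimension at most $d$ to obtain $Y\simeq S^d$.
\item Suppose that $B\simeq S^d$ is a $W$-subcomplex whose inclusion induces a stable equivalence with zero torsion. Suppose also that all cells outside $B$ have dimension at most $c$, where $2\leq c\leq d-2$. Then we can attach finitely many free cells of dimension at most $c+1$ to obtain $Y\simeq S^d$.
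\end{enumerate}
\end{lem}

\begin{proof}
(1) Attach finitely many free cells to obtain a $(d-2)$-connected complex $Y'$ of dimension at most $d-1$. Then $\widetilde C(Y')\simeq L[d-1]$ for the lattice $L=\pi_{d-1}(Y')$. The stable equivalence $L[d-1]\simeq\Z[d]$ is the class of an extension
\[ 0\to\Z\to R\to L\to0. \]
The lattice $R$ is perfect and has zero class in $\widetilde K_0(\Z W)$, so it is stably free. Trivially attached free $(d-1)$-cells add the same free summand to $R$ and $L$, so we may assume that $R$ is free. Attach $d$-cells along the images of a basis of $R$. The result is simply connected and has the homology of $S^d$.

(2) Attach finitely many free cells of dimension at most $c$ to obtain a $(c-1)$-connected complex $Y'$. The homology of $(Y',B)$ is concentrated in degree $c$, where it is a lattice $R\cong\pi_c(Y')$. As before, $R$ is stably free and we may assume it free. After attaching $(c+1)$-cells along a basis, $B\to Y$ is a homology equivalence of simply connected spaces.
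\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

We first treat the case in which there is a gap.

\begin{prop}\label{prop:gap}
Let $G$ be a compact Lie group. Let $\I$ be a set of subgroups which contains $G$, is closed under conjugation and intersections, and consists of finitely many conjugacy classes. Let $X$ be a generalised homotopy representation with isotropy in $\I$ and $n=\Dim X$. Assume that
\begin{enumerate}
\item $n(G)\geq\dim G+4$;
\item $n(H)\geq n(K)+\dim G+1$ whenever $H\subsetneq K$ both lie in $\I$.
\end{enumerate}
Then $X$ is $G$-homotopy equivalent to a homotopy representation with isotropy in $\I$.
\end{prop}

\begin{proof}
List the conjugacy classes $(H_1),\dots,(H_s)$ in $\I$ so that larger subgroups come first. Let $X_i\subseteq X$ be the subcomplex of points whose isotropy lies in the first $i$ classes. We construct $G$-homotopy equivalences $Y_i\to X_i$, starting with $Y_0=\varnothing$, such that every cell $G/K\times D^j$ of $Y_i$ has $K$ in the first $i$ classes and satisfies
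\begin{equation}\label{eq:cells}
j\leq n(K)-1-\dim WK.
\end{equation}

Suppose that $Y_{i-1}$ is given. Put $H=H_i$, $W=WH$ and $d=n(H)-1$, and consider the $W$-map
\[ A=Y_{i-1}^H\longrightarrow B=X^H. \]
A cell of $Y_{i-1}$ which meets $A$ has isotropy conjugate to some $K\supsetneq H$ in $\I$. By \eqref{eq:cells} and assumption (2) it contributes at most $n(K)-1+\dim G\leq d-1$ to the dimension of $A$. As $B\simeq S^d$, we get $H^t(B,A;\Lambda)=0$ for all $t>d$.

On the other hand, $A\to X_{i-1}^H$ is an equivalence, and $B$ is obtained from $X_{i-1}^H$ by attaching free $W$-cells of bounded dimension. So both hypotheses of Lemma \ref{lem:cd} hold. Since $k=d-\dim W\geq3$ by (1) and (2), Lemma \ref{lem:wall} turns $A\to B$ into a weak equivalence by attaching cells $W\times D^j$ with $j\leq k$.

Let $Y_i$ be obtained from $Y_{i-1}$ by attaching the corresponding cells $G/H\times D^j$. They satisfy \eqref{eq:cells}. The map $Y_i\to X_i$ is a weak equivalence on $K$-fixed points for all $K$ in the first $i$ classes. These include all isotropy groups of both complexes, so the map is a $G$-homotopy equivalence \cite[II.2]{tD87}.

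It remains to check the dimensions for $Y=Y_s$. Let $H\in\I$. The cells of type $G/H$ contribute at most $n(H)-1$ to $\dim Y^H$, because $(G/H)^H=WH$. We saw above that the other cells contribute less. Since $Y^H\simeq S^{n(H)-1}$, we get $\dim Y^H=n(H)-1$. For an arbitrary subgroup $L$, let $H\in\I$ be the intersection of all members of $\I$ containing $L$. Then $Y^L=Y^H$, so $Y^L$ also has the correct dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Every closed subgroup is an isotropy group in some representation, and $X$ has finitely many orbit types. So there is a representation $U$ with $U^G\neq0$ in which all isotropy groups of $X$ occur. Let $\I$ be the set of pointwise stabilisers of linear subspaces of $U$.

This set contains $G$ and the isotropy groups of $X$, and it is closed under conjugation and intersections. For $N\geq\dim U$ it is the set of isotropy groups of $U^{\oplus N}$, so it consists of finitely many conjugacy classes. Each $H\in\I$ is the pointwise stabiliser of $U^H$. Hence $\dim U^H>\dim U^K$ whenever $H\subsetneq K$ both lie in $\I$.

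The isotropy groups of $X\join S(U^{\oplus N})$ lie in $\I$. Products of orbits are finite $G$-CW complexes \cite{Ill83}, so this join is $G$-homotopy equivalent to a finite dimensional $G$-CW complex with isotropy in $\I$. Its dimension function is
\[ H\longmapsto \Dim X(H)+N\dim U^H. \]
As $\Dim X$ is bounded, Proposition \ref{prop:gap} applies for large $N$. This proves the first claim, and shows that $V(G)\to V'(G)$ is surjective.

For injectivity, let $X_0$ and $X_1$ be homotopy representations with $X_0\join Z\simeq X_1\join Z$ for a generalised homotopy representation $Z$. Joining both sides with a suitable linear sphere, we may assume that $Z$ is a homotopy representation. So $X_0$ and $X_1$ agree in $V(G)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The conditions are necessary by Lemma \ref{lem:necessary}, since they are insensitive to multiples. Now let $n$ satisfy (D1)--(D4). When $H\neq\overline H$, there is no gap between the spheres fixed by $H$ and by $\overline H$. We therefore keep track of a gap for the cells which lie in the first sphere but not in the second.

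\begin{defn}
Let $\U$ be a set of subgroups closed under conjugation and passage to larger subgroups. Let $N$ be a multiple of $8$ and $2\leq\mu\leq N-3$. A \emph{partial realisation} on $\U$, of \emph{scale} $N$ and \emph{gap} $\mu$, is a finite $G$-CW complex $X$ with isotropy in $\U$ such that for all $K\in\U$:
\begin{enumerate}
\item $X^K$ has dimension $Nn(K)-1$ and is homotopy equivalent to $S^{Nn(K)-1}$;
\item if $n(K)>0$, all cells of $X^K$ outside $X^{\overline K}$ have dimension at most $Nn(K)-1-\mu$.
\end{enumerate}
\end{defn}

\begin{obs}[Rescaling]\label{obs:rescale}
Let $X$ be a partial realisation. The points of $X^{\join r}$ with isotropy in $\U$ form a partial realisation of scale $rN$ with the same gap. Indeed, its $K$-fixed set for $K\in\U$ is $(X^K)^{\join r}$, and a cell outside $(X^{\overline K})^{\join r}$ has at least one factor outside $X^{\overline K}$.

Suppose that $H\notin\U$ and that all subgroups strictly containing $H$ lie in $\U$. Then rescaling replaces $X^H$ by $(X^H)^{\join r}$ with its free $WH$-cells removed. Removing these cells is a stable equivalence with zero torsion.
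\end{obs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\ell$ be the number of conjugacy classes of subgroups of $G$. The empty complex is a partial realisation on $\{K: n(K)=0\}$ of gap $\ell+2$ and scale $8(\ell+2)$. It suffices to show that we can add one conjugacy class to $\U$ while multiplying the scale by a positive integer and lowering the gap by at most one. When $\U$ contains all subgroups, we have the desired homotopy representation.

So let $X$ be a partial realisation on $\U$, and let $H$ be maximal among the subgroups outside $\U$. Then $n(H)>0$. Put
\[ W=WH,\qquad A=X^H,\qquad d=Nn(H)-1, \]
where $A$ and $d$ are updated whenever we rescale. For $Q=K/H\neq1$ we have $A^Q=X^K$. We will attach finitely many free $W$-cells to $A$ to obtain a sphere. Attaching the corresponding cells $G/H\times D^j$ to $X$ makes this sphere the new $H$-fixed set, and does not change $X^K$ for $K\in\U$.

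\textit{Case 1: $H=\overline H$.} Every $K\supsetneq H$ has $n(K)\leq n(H)-1$, so $\dim A\leq d-N$. Apply Proposition \ref{prop:trivial} to $A$ and the function $m(K/H)=Nn(K)$. After rescaling, it gives a stable equivalence $\widetilde C(A)\simeq\Z[d]$ with zero torsion. By Lemma \ref{lem:finite}(1), we can complete $A$ to a $d$-dimensional complex homotopy equivalent to $S^d$. The gap condition is vacuous for $H$.

\textit{Case 2: $H\neq\overline H$.} Now $B=X^{\overline H}$ is a $W$-subcomplex of $A$. It has dimension $d$ and is homotopy equivalent to $S^d$.

We first show that $B\to A$ induces a stable equivalence. Let $Q=K/H$ be a nontrivial subgroup of prime power order. Then $(A^Q,B^Q)=(X^K,X^{K\overline H})$. By (D4) these two complexes are either both empty or spheres of the same dimension, so the pair is acyclic by Observation \ref{obs:top}. Hence $C_*(A,B)$ is perfect by Recollection \ref{rec:stable}. After rescaling by $2$, the group $W$ acts trivially on the homology of $B$, so $M(B)$ is an even shift of $\Z$. By Lemma \ref{lem:torsion} and Observation \ref{obs:rescale}, a further rescaling makes the torsion zero.

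Next we bound the cells of $A$ outside $B$. Such a cell has isotropy $K\supsetneq H$. If $n(K)<n(H)$, its dimension is at most $d-N$. If $n(K)=n(H)$, then $\overline K=\overline H$ by (D3). The cell then lies in $X^K$ but not in $X^{\overline K}$, so its dimension is at most $d-\mu$. In either case it is at most $c=d-\mu$, and $2\leq c\leq d-2$.

By Lemma \ref{lem:finite}(2), free cells of dimension at most $c+1$ turn $A$ into a complex homotopy equivalent to $S^d$. It still has dimension $d$, and its cells outside $B$ have dimension at most $d-(\mu-1)$. This is the gap condition for $H$ with gap $\mu-1$.
\end{proof}

\section{Spheres with small isotropy}\label{sec:isotropy}

\begin{cons}[Products of local functions]\label{cons:product}
For each prime $p$ dividing $|G|$, let $\varphi_p$ be a nonnegative rational valued function on the $p$-subgroups of $G$. Assume that it is invariant under conjugation in $G$, decreasing, satisfies (D2), and has $\varphi_p(1)=1$. Writing $H_p$ for a Sylow $p$-subgroup of $H$, put
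\[ n(H)=a\prod_p\varphi_p(H_p), \]
where $a>0$ clears the denominators. Then $n$ satisfies (D1). It also satisfies (D2). Indeed, if $K/H\cong(\Z/p)^2$, the factors at the other primes are the same for all subgroups between $H$ and $K$. Intersecting these subgroups with $K_p$ gives an instance of (D2) for $\varphi_p$.
\end{cons}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
If a Sylow $p$-subgroup $P$ has rank less than $r$, take $\varphi_p(Q)=1/|Q|$. Otherwise let $\Omega\leq P$ be the given subgroup, and for $Q\leq P$ put
\[ \varphi_p(Q)=\frac{|\Omega|-|Q\cap\Omega|}{|Q|\,(|\Omega|-1)}. \]
These functions satisfy (D2), because they are proportional to dimension functions of representations of $P$. The first comes from the regular representation, and the second from inducing up the reduced regular representation of $\Omega$; compare \cite[\S3]{Jac07}. The second is invariant under conjugation in $G$ since $\Omega$ is strongly closed. It vanishes on elementary abelian subgroups of rank $r$, since these contain $\Omega$.

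Each $\varphi_p$ is strictly decreasing where it is positive. So Construction \ref{cons:product} gives a function with $\overline H=H$ whenever $n(H)>0$, and (D3) and (D4) hold trivially. Now apply Corollary \ref{cor:criterion}.

Finally, let $G$ have rank two and let $P$ be a Sylow $p$-subgroup of rank two, with $p$ odd. Jackson \cite[\S4]{Jac07} shows that the largest central elementary abelian subgroup of $P$ is strongly closed unless $(\Z/p)^2\rtimes\mathrm{SL}_2(p)$ is a subquotient of $G$. This cannot happen if $|G|$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
The simple groups of rank two are $A_7$, $M_{11}$, $\mathrm{PSU}_3(4)$, the groups $\mathrm{PSL}_3(p)$ and $\mathrm{PSU}_3(p)$ for odd primes $p$, and certain groups $\mathrm{PSL}_2(q)$, see \cite[p.~423]{AS01}. For $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSU}_3(4)$, existence is part of \cite[Theorem C]{HY16}.

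\textit{1. Existence for $M_{11}$.} The Sylow $2$-subgroups are semidihedral of order $16$, the Sylow $3$-subgroups are $(\Z/3)^2$, and the centraliser of an involution $z$ is $\mathrm{GL}_2(3)$. Let $\varphi_2$ take the value $1/3$ on subgroups isomorphic to $\Z/2$, $\Z/4$ or $Q_8$, and $0$ on the other nontrivial $2$-subgroups. Let $\varphi_3$ take the value $1/4$ on subgroups of order $3$ and $0$ on those of order $9$. Let $\varphi_5$ and $\varphi_{11}$ vanish on nontrivial subgroups. Condition (D2) for $\varphi_2$ is checked directly on the four types of subquotient
\[ (\Z/2)^2,\qquad D_8/\langle z\rangle,\qquad Q_8/\langle z\rangle,\qquad SD_{16}/(\Z/4), \]
and it is clear for the other primes. Let $n$ be given by Construction \ref{cons:product}. It vanishes on subgroups of rank two.

Suppose that $n(H)>0$. Then $|H|$ divides $24$, and $H$ has odd order, is isomorphic to $\Sigma_3$, or has a unique involution $z$. In the first two cases no larger subgroup has the same value of $n$, so $\overline H=H$. In the third case, the normaliser of $H$ lies in $\mathrm{GL}_2(3)$, and so does every $K\geq H$ with $n(K)=n(H)$. A subgroup $K\leq\mathrm{GL}_2(3)$ containing $z$ has $n(K)>0$ exactly when it lies in $\mathrm{SL}_2(3)$, and then $n(K)$ depends only on whether $3$ divides $|K|$. Writing $Q_8$ for the quaternion subgroup of $\mathrm{SL}_2(3)$, we get $n(KQ_8)=n(K)$ for all such $K$, and $\overline H=HQ_8$. This gives (D3) and (D4).

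\textit{2. Nonexistence.} Let $n\neq0$ satisfy (D1)--(D4) and vanish on subgroups of rank two.

For $\mathrm{PSL}_3(p)$ and $\mathrm{PSU}_3(p)$, a Sylow $p$-subgroup $P$ is extraspecial of order $p^3$ and exponent $p$. Its centre $Z$ is generated by a transvection. All subgroups of order $p^2$ in $P$ have rank two, so (D2) for $P/Z$ gives $n(Z)=0$. The group $\mathrm{PSL}_3(p)$ contains a $(\Z/p)^2$ all of whose subgroups of order $p$ are conjugate to $Z$. Then (D2) gives $n(1)=0$, a contradiction.

The groups $A_7$ and $\mathrm{PSU}_3(p)$ have one class of involutions, so (D2) gives $n(\langle z\rangle)=n(1)/3>0$ for each involution $z$. Suppose that $g$ has order $4$, lies in a dihedral group $D_8$, and has square $z$. Then (D2) for $D_8/\langle z\rangle$ gives $n(\langle g\rangle)=n(\langle z\rangle)$. Hence $\overline{\langle z\rangle}$ contains $g$ and all its conjugates under the centraliser of $z$.

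In $\mathrm{PSU}_3(p)$ take
\[ g=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&1\end{pmatrix}, \]
which is inverted by $\mathrm{diag}(1,-1,-1)$. For $p\geq5$ its conjugates in $\mathrm{SU}_2(p)\cong\mathrm{SL}_2(p)$ generate that group, which contains a conjugate of $Z$. So $n(Z)>0$, a contradiction.

In $A_7$ take $g=(1324)(56)$, which is inverted by $(12)(56)$. The element $c=(567)$ centralises $z=(12)(34)$, and the commutator of $g$ and $c$ generates $\langle c\rangle$. So $n(\langle z,c\rangle)=n(1)/3$. By symmetry the same holds for all three involutions of the four-group $V$ on $\{1,2,3,4\}$. Now (D2) for $(V\times\langle c\rangle)/\langle c\rangle$ gives $n(\langle c\rangle)=n(1)$. The normal subgroup $\overline{1}$ is then nontrivial, so it is all of $A_7$. This contradicts $n(A_7)=0$.
\end{proof}

\end{document}
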